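\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\op}{\oplus}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\lam}{\lambda}
\newcommand{\vphi}{\varphi}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ind}{\mathrm{Ind}}
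\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\St}{\mathrm{St}}

\title[Extraspecial $p$-groups of arbitrary rank]
{Cohomology Modulo Nilpotence and Stable Splitting of Extraspecial $p$-Groups of Arbitrary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be the extraspecial group of order $p^{2n+1}$ and exponent $p$, where $p$ is odd and $n$ is arbitrary. For $p\ge5$ we determine the cohomology ring of $E$ modulo nilpotence. It is a polynomial ring in one variable over a ring of piecewise polynomial functions on the Lagrangian subspaces of $E/Z(E)$. For $p=3$ the same ring is the image of the Chow ring. We also classify the simple modules of the mod $p$ double Burnside algebra of $E$. This gives the complete stable splitting of $BE$ and the cohomology modulo nilpotence of each summand, extending a theorem of Hida and Yagita from $n=1$ to all $n$.
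\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime, $k=\mathbb{F}_p$, and $E=p_+^{1+2n}$ the extraspecial group of order $p^{2n+1}$ and exponent $p$. For $n=1$ the cohomology ring of $E$ is known \cite{Lewis}, \cite{L91}, \cite{L92}. For $n\ge2$ earlier work describes subrings of the cohomology modulo nilpotence. Tezuka and Yagita \cite{TY} found the part inflated from $E/Z(E)$ (see also \cite{BC}), Green and Leary \cite{GL} studied the Chern subring, and Green and Minh \cite{GM}, \cite{Minh} enlarged it by transfers. It was left open in \cite{GM} whether Chern classes and transfers generate integral cohomology modulo nilpotence.

The indecomposable stable summands of the $p$-completed classifying space $BE$ are indexed by simple modules of the double Burnside algebra $A_p(E,E)$ over $k$ \cite{BF}, \cite{MP}. For $n=1$, Dietz and Priddy \cite{DP} found the splitting, and Hida and Yagita \cite{HY} determined the cohomology of every summand modulo nilpotence. They later treated the nilpotent classes of the same group \cite{HY2} and other groups of rank two \cite{HY3}. In this paper we extend the main theorem of \cite{HY} to all $n$.

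For a finite $p$-group $P$ there are three reduced rings
\[
\cH(P)\ \subset\ H^*(P)=(k\ot H^*(BP;\bZ))/\sqrt0\ \subset\ H^*(BP;k)/\sqrt0 ,
\]
where $\cH(P)$ is the image of the Chow ring $CH^*(BP)$ of \cite{T99}. The middle one is the ring used in \cite{HY}. We halve all degrees, so that degree $d$ means cohomological degree $2d$.

The quotient $V=E/Z(E)$ is a symplectic space of dimension $2n$, and $G=\Out(E)$ is the group $\GSp(V)$ of similitudes. We write $k[L]$ for the polynomial ring of a vector space $L$, that is, the symmetric algebra of $L^*$. A \emph{wall} is an isotropic subspace $U\subset V$ of dimension $n-1$. It lies in exactly $p+1$ Lagrangian subspaces $L$. Let $\lam_{L,U}$ be a linear form on $L$ with kernel $U$. We define $R=R(V)$ to be the ring of families $(f_L)\in\prod_Lk[L]$, indexed by all Lagrangians, such that for each wall $U$ there is $s\in k[V]$ with
\begin{equation}\label{wall}
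f_L\equiv s|_L \pmod{\lam_{L,U}^{\,p-1}}\qquad\text{for all }L\supset U .
\end{equation}
Let $\zeta$ be the top Chern class of a faithful irreducible representation of $E$. It has degree $p^n$.

\medskip\noindent
{\bf Theorem \ref{ring}.} {\it For all odd $p$ and all $n\geq1$, restriction to the maximal elementary abelian subgroups identifies $\cH(E)$ with the polynomial ring $R[\zeta]$. If $p\ge5$, then
\[ H^*(E)=H^*(BE;k)/\sqrt0=R[\zeta]. \]}

Theorem \ref{simple} lists the simple $A_p(E,E)$-modules. Besides the simple $kG$-modules, there are only modules whose minimal subgroup is elementary abelian. Theorem \ref{main} combines the two results. It gives the multiplicity of every stable summand of $BE$ and its cohomology modulo nilpotence.

The answer for $n\ge2$ differs in two ways from that for $n=1$. First, Chern classes and transfers do not generate $R[\zeta]$, so the question of Green and Minh has a negative answer (Corollary \ref{new}). Second, the principal dominant summand, whose cohomology is a Dickson algebra for $n=1$ \cite[Corollary 10.7]{HY}, has classes below the first Dickson invariant (Corollary \ref{dickson}).

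Two limitations should be noted. For $p=3$ and $n\ge2$ we determine only $\cH(E)$, and the other two rings are then strictly larger (Remark \ref{three}). Also, we give a closed formula for the character of $R$ only when $n=2$ (Proposition \ref{two}). For $n\geq3$, each homogeneous part of $R$ is given by the linear equations \eqref{wall}.

The main point is to realize every element of $R$ by an algebraic cycle. We show that the annihilator of $R[\zeta]/\cH(E)$ in $k[V]$ is stable under the divided difference operators of the symplectic transvections, and that this forces it to be the unit ideal. Such operators go back to Demazure \cite{D}, and ideals stable under them appear in the theory of generalized invariants \cite{K}. The geometric input is an open orbit argument of the kind used in \cite{V} and \cite{T14}. The transfer classes we need are those of \cite{GM}.

Section \ref{biset} recalls what we use about biset functors. In section \ref{HE} we prove that $\cH(E)\subset R[\zeta]$. Sections \ref{transfer} and \ref{chow} treat transfers and transvections, and section \ref{p5} treats $R$ for $n=2$. The ring $\cH(E)$ is determined in section \ref{det}, the simple modules in section \ref{mod}, and the cohomology of the summands in section \ref{summands}.

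\section{Biset functors and stable summands}\label{biset}

We use the conventions of \cite[section 3]{HY}, which is based on \cite{W} and \cite{BST}. The space $A_p(P,Q)$ is spanned by the classes $[H,\vphi]$ of pairs $H\le P$, $\vphi:H\to Q$. These are the morphisms $P\to Q$ of a $k$-linear category, and contravariant linear functors on it are called inflation functors. The three rings in the introduction are inflation functors, with $[H,\vphi]$ acting as $\Tr_H^P\vphi^*$; see \cite[Lemma 3.4]{HY} and \cite{T99}. For elementary abelian $Q$ all three equal $k[Q]$, and transfers from proper subgroups of $Q$ vanish.

The pairs with $\vphi(H)<Q$ span an ideal $J(Q)$ of $A_p(Q,Q)$, with quotient $k\Out(Q)$. The simple functors $S_{Q,W}$ are indexed by a group $Q$ and a simple right $k\Out(Q)$-module $W$. The nonzero values $S(P,Q,W)=S_{Q,W}(P)$ are the simple $A_p(P,P)$-modules, each listed once. The module $S(P,Q,W)$ is the quotient of $W\ot_{A_p(Q,Q)}A_p(P,Q)$ by the elements which are killed by all of $A_p(Q,P)$.

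We let endomorphisms of $Q$ which are not bijective act on $W$ as zero, and write $c_g$ for conjugation by $g$. The next lemma is a form of the multiplicity formulas of \cite{BF}, \cite{MP}.

\begin{lem}\label{functions}
The module $S(P,Q,W)$ is isomorphic to the span of the following $W$-valued functions on the set of injective homomorphisms $i:Q\to P$:
\[
F_{H,\vphi,w}(i)=\sum_{gH\in P/H,\ i(Q)\le gHg^{-1}} w\cdot(\vphi c_g^{-1}i)
\qquad(H\le P,\ \vphi:H\to Q,\ w\in W).
\]
An automorphism $\alpha$ of $P$ acts by $(F\alpha)(i)=F(\alpha i)$.
\end{lem}

\begin{proof}
Let $[K,\psi]\in A_p(Q,P)$. If $K<Q$ or $\psi$ is not injective, then its product with any element of $A_p(P,Q)$ lies in $J(Q)$. For an injective $i$, the double coset formula shows that $[Q,i]$ sends $w\ot[H,\vphi]$ to $F_{H,\vphi,w}(i)$.
\end{proof}

Let $e\in A_p(P,P)$ be a primitive idempotent with $S(P,Q,W)e\ne0$. If $Q\ne1$, it splits off an indecomposable summand $X_{Q,W}$ of $BP$, whose homotopy type depends only on $(Q,W)$. If $S(P,Q,W)$ is absolutely simple, then its dimension is the multiplicity of $X_{Q,W}$ in $BP$ \cite{BF}, \cite{MP}. We set
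\[ \cH(X_{Q,W})=\cH(P)e, \]
and use this notation for $Q=1$ too. The functor $eA_p(-,P)$ is the projective cover of $S_{Q,W}$, and $\cH(P)e=\Hom(eA_p(-,P),\cH)$. Hence, up to isomorphism, $\cH(X_{Q,W})$ depends on neither $e$ nor $P$.

\section{Cohomology of $E=p^{1+2n}$}\label{HE}

Let $B$ be the form on $V$. We take $E=V\times k$ with
\[ (v,s)(v',s')=(v+v',\,s+s'+\tfrac12B(v,v')), \]
and denote its center by $Z$. An element $g\in G$ with multiplier $\mu(g)$ acts by $g(v,s)=(gv,\mu(g)s)$. This identifies $G$ with $\Out(E)$ \cite{Wi}. An isotropic subspace $U$ is regarded as the subgroup $U\times0$.

The maximal elementary abelian subgroups are the $A_L=L\times Z$ with $L$ Lagrangian. We have $k[A_L]=k[L][u]$, where $u$ is the coordinate on $Z$. Conjugation by $E$ gives the substitutions $u\mapsto u+\lam$ for $\lam\in L^*$. Their ring of invariants is $k[L][\Phi_L(u)]$, where
\[ \Phi_L(X)=\prod_{\lam\in L^*}(X+\lam) \]
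is an additive polynomial. Put $\Pi=\Pi(V)=\prod_Lk[L]$ and $\zeta=(\Phi_L(u))_L$. By Quillen's theorem \cite{Q}, restriction is an embedding
\[ H^*(BE;k)/\sqrt0\ \subset\ \Pi[\zeta]. \]
The irreducible representation with central character $u$ restricts to $A_L$ as the sum of the characters $u+\lam$. So $\zeta$ and the coefficients of $(\Phi_L(X))_L$ come from its Chern classes and lie in $\cH(E)$. We have $g^*\zeta=\mu(g)\zeta$.

Let $T=T(V)$ be the image of $k[V]$ in $\Pi$. Then $T\subset\cH(E)$, and $T\subset R\subset\Pi$ are graded $G$-stable algebras, finite over $k[V]$. We write $R_d$ for the part of degree $d$, and $\fm$ for the graded maximal ideal of $k[V]$.

Let $V_1$ be a symplectic plane. Then $R(V_1)_d$ consists of the binary forms of degree $d$ if $d\le p-2$, and equals $\Pi(V_1)_d$ if $d\ge p-1$. Hence $R(V_1)/T(V_1)$ is one dimensional, in degree $p-1$. It is spanned by the family $C=(\lam_{L,0}^{p-1})_L$. The known result for the group $E_1$ of order $p^3$ reads as follows (\cite{L91}, \cite{L92}; see \cite[sections 1 and 4]{HY}):
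\begin{equation}\label{one}
\cH(E_1)=H^*(E_1)=R(V_1)[\zeta_1],\quad\text{and this equals }H^*(BE_1;k)/\sqrt0\text{ if }p\ge5 .
\end{equation}
Here $\zeta_1=u^p-Cu$. The first equality holds because $H^*(E_1)$ is generated by $V_1^*$, $C$ and $\zeta_1$, which are Chern classes up to sign.

For a wall $U$, write $U^\perp=V_1\op U$ and put
\[
\Pi_U=\prod_{L\supset U}k[L]=\Pi(V_1)\ot k[U],\qquad R_U=R(V_1)\ot k[U].
\]
Condition \eqref{wall} says that the projection of $f$ to $\Pi_U$ lies in $R_U$. Thus
\begin{equation}\label{exact}
0\longrightarrow R\longrightarrow\Pi\longrightarrow\bigoplus_U\Pi_U/R_U
\end{equation}
is exact.

\begin{lem}\label{depth}
If $n\ge2$, then $R$ has depth at least $2$ over $k[V]$.
\end{lem}

\begin{proof}
The module $\Pi$ has depth $n$. Each $\Pi_U/R_U$ is free over $k[U]$, so $\Pi/R$ has no $\fm$-torsion by \eqref{exact}. Hence $H^0_\fm(R)=H^1_\fm(R)=0$.
\end{proof}

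\begin{prop}\label{upper}
We have $\cH(E)\subset R[\zeta]$. If $p\ge5$, then $H^*(BE;k)/\sqrt0\subset R[\zeta]$.
\end{prop}

\begin{proof}
Let $h=\sum f_i\zeta^i$ be a class, with $f_i\in\Pi$, and let $U$ be a wall. Then $C_E(U)=E_1\times U$. The K\"unneth formula holds for this product, also for Chow rings \cite[section 6]{T99}. So by \eqref{one} the projection of $h$ lies in $R_U[\zeta_1]$. The projection of $\zeta$ is
\[ \prod_{\nu\in U^*}(\zeta_1+\nu^p-C\nu), \]
a monic polynomial of degree $p^{n-1}$ in $\zeta_1$ over $R_U$. Every element of $\Pi_U[\zeta_1]$ has a unique expansion in powers of this polynomial with coefficients of degree less than $p^{n-1}$ in $\zeta_1$. By the division algorithm, the coefficients of an element of $R_U[\zeta_1]$ lie in $R_U[\zeta_1]$. For $h$ these coefficients are the projections of the $f_i$. Therefore $f_i\in R$.
\end{proof}

\section{Images of transfer maps}\label{transfer}

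Let $n\ge2$ and $0\ne b\in V$. Put $y=y_b=B(b,-)$ and choose $a\in V$ with $y(a)=1$. Let $V'=\la a,b\ra^\perp$, and let $x$ be the linear form with $x(b)=1$ which vanishes on $a$ and $V'$. Let $E'\le E$ be the preimage of $V'$, with class $\zeta'$. The groups $C_E(b)=E'\times\la b\ra$ are the maximal subgroups of $E$.

The form $y$ vanishes on $L$ if and only if $b\in L$. These Lagrangians are the $L'\op\la b\ra$ with $L'$ Lagrangian in $V'$. So we identify the annihilator of $y$ in $\Pi$ with $\Pi(V')[x]$. Define $\eta_b$ in this annihilator by
\[
(\eta_b)_L=\Phi_{L'}(x)=\prod_{\lam\in L^*,\ \lam(b)=1}\lam\qquad(L=L'\op\la b\ra).
\]
It is monic of degree $p^{n-1}$ in $x$. Its coefficients lie in $R(V')$ by Proposition \ref{upper}. Finally, put
\[ K_b=\{f\in R\mid yf=0\}. \]
The formula in (1) below is essentially \cite[Proposition 4.4]{GM}.

\begin{lem}\label{tr}
{\rm(1)} The image of $\Tr_{C_E(b)}^E$ is killed by $y$. If a class $h$ of $C_E(b)$ lies in $\Pi(V')[x]$, then $\Tr_{C_E(b)}^E(\zeta'^{\,p-1}h)=-\eta_b^{p-1}h$.

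{\rm(2)} We have $K_b\subset\eta_b^{p-1}R(V')[x]$.

{\rm(3)} If $\cH(E')=R(V')[\zeta']$, then $K_b=\eta_b^{p-1}R(V')[x]$ and $K_b[\zeta]\subset\cH(E)$.
\end{lem}

\begin{proof}
(1) If $b\notin L$, then the restriction of a transfer to $A_L$ is a transfer from a proper subgroup of $A_L$, hence zero. If $b\in L$, then conjugation by $a$ fixes $k[L]$ and sends $u$ to $u-x$. So it sends $\zeta'$ to $\zeta'-\eta_b$. The formula follows from the double coset formula and $\sum_{i\in k}(\zeta'-i\eta_b)^{p-1}=-\eta_b^{p-1}$.

(2) Let $f\in K_b$ and $b\in L$. If $U\subset L$ is a wall with $b\notin U$, then $f$ vanishes on the other $p$ Lagrangians through $U$. A binary form of degree at most $p-2$ which vanishes on $p$ lines is zero. Hence $\lam_{L,U}^{p-1}$ divides $f_L$. These $\lam_{L,U}$ are the distinct factors of $(\eta_b)_L$, so $f=\eta_b^{p-1}f'$ with $f'\in\Pi(V')[x]$. The conditions at the walls containing $b$ say that $f\in R(V')[x]$. Since $\eta_b$ is monic, $f'\in R(V')[x]$.

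(3) By (1), $\eta_b^{p-1}R(V')[x]\subset\cH(E)$. By Proposition \ref{upper} it lies in $K_b$. Now use (2) and $\zeta\in\cH(E)$.
\end{proof}

\section{Transvections and the Chow ring}\label{chow}

We keep the notation of section \ref{transfer}. Let $\gamma=\gamma_b\in\Sp(V)$ be the transvection $v\mapsto v+y(v)b$. For $s\in k[V]$ put
\[ \Delta_bs=(\gamma^*s-s)/y\in k[V]. \]
For $f\in\Pi[\zeta]$ we have the Leibniz rule
\begin{equation}\label{leibniz}
(\gamma^*-1)(sf)=y\,(\Delta_bs)\,\gamma^*f+s\,(\gamma^*-1)f .
\end{equation}
If $b\in L$, then $\gamma$ fixes $L$ pointwise, and $(\Delta_bs)|_L$ is the derivative of $s|_L$ in the direction $b$.

\begin{prop}\label{key}
The ring $\cH(E)$ is generated by $x$ and the classes fixed by $\gamma$. In particular, $(\gamma^*-1)\cH(E)\subset y\,\cH(E)$.
\end{prop}

\begin{proof}
Let $D$ be the torus of tuples $t=(t_j)_{j\in\bZ/p}$ of nonzero complex numbers. Let $\sigma$, of order $p$, act on $D$ by $(\sigma t\sigma^{-1})_j=t_{j+1}$, and put $\omega=e^{2\pi i/p}$. We embed the preimage of $\la a,b\ra$ in $D\rtimes\la\sigma\ra$ by $a\mapsto\sigma$ and $b\mapsto(\omega^j)_j$. Then $Z$ becomes the group of constant tuples of order dividing $p$. Let $\Gamma$ be the central product of $E'$ and $D\rtimes\la\sigma\ra$ over $Z$. It contains $E$.

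We define a representation of $\Gamma\times\bC^\times$ on $\bC\op\bC^{\bZ/p}$. The group $E'$ acts trivially, and for $t\in D$, $s\in\bC^\times$ we set
\[
\sigma\,(w,(z_j))=(w,(z_{j+1})),\qquad
(t,s)\,(w,(z_j))=\Bigl(w\prod_jt_j,\ (s\,t_{j+1}t_j^{-1}z_j)\Bigr).
\]
This is well defined because $Z\subset D$ acts trivially. The vectors with all coordinates nonzero form one orbit. The vector $(1,(1,\dots,1))$ is fixed by $E'$ and $\sigma$. It is fixed by $(t,s)$ exactly when $s=\omega^{-m}$ and $t_j=z\omega^{mj}$ for some $m\in\bZ/p$ and some $z$ with $z^p=1$. So its stabilizer is
\[ \{(g,\omega^{-x(g)})\mid g\in E\}\simeq E. \]

The equivariant Chow ring of a representation is that of a point, and it maps onto the equivariant Chow ring of any invariant open subset \cite{EG}, \cite{T99}. Hence the restriction
\[ CH^*(B(\Gamma\times\bC^\times))=CH^*(B\Gamma)[c]\longrightarrow CH^*(BE) \]
is surjective. Here $c$ is the first Chern class of $\bC^\times$, and it maps to $-x$.

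The element $\tau=(\omega^{j(j-1)/2})_j$ of $D$ centralizes $E'$ and $b$, and $\tau^{-1}a\tau=ba$. Thus an inner automorphism of $\Gamma$ induces $\gamma\in\Out(E)$. So the classes restricted from $\Gamma$ are fixed by $\gamma$. The last assertion follows from \eqref{leibniz}.
\end{proof}

\section{The ring $R$ for $n=2$}\label{p5}

For any $n$, choose coordinates on $V$ with $B=\sum_{j=1}^nx_j\wedge y_j$, and put
\[ w_i=\sum_{j=1}^n\bigl(x_jy_j^{p^i}-x_j^{p^i}y_j\bigr). \]
Then $g^*w_i=\mu(g)w_i$ for $g\in G$. The elements $w_1,\dots,w_n$ form a regular sequence which generates the kernel of $k[V]\to T$ (\cite{TY}, \cite[section 8]{BC}).

\begin{prop}\label{two}
Let $n=2$.

{\rm(1)} The $k[V]$-module $R/T$ is generated by three $G$-invariant elements, of degrees $(p-1)^2$, $p^2-p$ and $p^2-1$. In the Grothendieck ring of $kG$ we have $\sum_d[R_d]t^d=\chi(t)\sum_d[k[V]_d]t^d$, where
\begin{align*}
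\chi(t)=1-\mu t^{p+1}&+t^{(p-1)^2}+t^{p^2-p}+t^{p^2-1}\\
&-[V^*](t^{p^2-p+1}+t^{p^2})+([\Lambda^2V^*]-\mu)t^{p^2+1}.
\end{align*}

{\rm(2)} For every $b\ne0$ we have $(\gamma_b^*-1)R\subset y_bR$.
\end{prop}

\begin{proof}
(1) The ring $T$ is Gorenstein of dimension $2$. Let $I\subset T$ be the ideal of the union of all walls, which are now the lines of $V$. We claim that $R=(T:I)$ in the total ring of fractions of $T$. Both sides are graded modules of depth $2$, so it suffices to compare them at each prime $\fp$ of height one.

If $\fp\not\supset I$, then $\fp$ lies on only one Lagrangian, and both sides localize to $T_\fp=\Pi_\fp$. Otherwise $\fp$ is the ideal of a wall $U$, and $I_\fp=\fp T_\fp$. By \eqref{exact}, $R_\fp/T_\fp$ is the localization of $(R(V_1)/T(V_1))\ot k[U]$, which has length one. So $R_\fp\subset(T_\fp:I_\fp)$. Since $T_\fp$ is Gorenstein, $(T_\fp:I_\fp)/T_\fp$ also has length one. This proves the claim.

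It follows that there are $G$-isomorphisms
\[
R/T\simeq\Ext^1_T(T/I,T)\simeq\Ext^3_{k[V]}(T/I,k[V])\ot k(w_1\wedge w_2),
\]
where the last factor is $\mu^2$ in degree $p^2+p+2$.

The ideal of the lines in $k[V]$ is generated by the $2\times2$ minors of the matrix whose columns are $(z,z^p)$, with $z$ running through a basis of $V^*$. It has codimension $3$. Hence the Eagon--Northcott complex \cite[A2.6]{E} is a $G$-equivariant free resolution of $T/I$. Its four terms are generated by $k$ in degree $0$, by $\Lambda^2V^*$ in degree $p+1$, by copies of $\Lambda^3V^*$ in degrees $p+2$ and $2p+1$, and by copies of $\Lambda^4V^*=\mu^2$ in degrees $p+3$, $2p+2$ and $3p+1$.

Dualizing, we obtain a resolution of $R/T$. Its terms are generated by copies of $k$ in degrees $(p-1)^2$, $p^2-p$ and $p^2-1$, by copies of $V^*$ in degrees $p^2-p+1$ and $p^2$, by $\Lambda^2V^*$ in degree $p^2+1$, and by $\mu^2$ in degree $p^2+p+2$. Adding the contribution $(1-\mu t^{p+1})(1-\mu t^{p^2+1})$ of $T$ gives $\chi(t)$.

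(2) By (1), $R$ is generated over $k[V]$ by elements $f$ with $(\gamma^*-1)f\in T$. The element $(\gamma^*-1)f$ vanishes on each $L\ni b$. Modulo $y$, the $w_i$ become the corresponding polynomials for the plane $V'$. So $T/yT=T(V')[x]$, which embeds in $\prod_{L\ni b}k[L]$. Therefore $(\gamma^*-1)f\in yT$. Now apply \eqref{leibniz}.
\end{proof}

\section{Determination of the cohomology ring}\label{det}

\begin{thm}\label{ring}
For all odd $p$ and all $n\ge1$ we have $\cH(E)=R[\zeta]$. If $p\ge5$, then also $H^*(E)=H^*(BE;k)/\sqrt0=R[\zeta]$.
\end{thm}

\begin{proof}
By Proposition \ref{upper} it suffices to prove $R\subset\cH(E)$. We use induction on $n$, starting from \eqref{one}. Let $n\ge2$, so that Lemma \ref{tr}(3) applies. Consider the graded ideal
\[ \fa=\{s\in k[V]\mid sR\subset\cH(E)\}. \]
We show in four steps that $1\in\fa$.

\smallskip\noindent
{\it Step 1. The ideal $\fa$ contains a power of $\fm$.}
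The ideal $K=\sum_bK_b$ of $R$ lies in $\cH(E)$ and contains all $\eta_b^{p-1}$. Let $0\ne v\in L\ot\bar k$. The forms in $L^*$ which vanish at $v$ make up a proper subspace, so they all vanish at some nonzero $b\in L$. Then $(\eta_b)_L(v)\ne0$. Thus $\Pi/K\Pi$ is finite dimensional. Since $\Pi$ is a finite extension of $R$, so is $R/K$.

\smallskip\noindent
{\it Step 2. For every $b\neq0$,}
\begin{equation}\label{div}
(\gamma_b^*-1)R\subset y_bR .
\end{equation}
For $n=2$ this is Proposition \ref{two}(2). Let $n\ge3$ and $f\in R$. If $s\in k[V]$ is $\gamma$-invariant and homogeneous of large degree, then $sf\in\cH(E)$ by Step 1. Propositions \ref{key} and \ref{upper} give
\[ s\,(\gamma^*-1)f=(\gamma^*-1)(sf)\in yR[\zeta]\cap\Pi=yR. \]
Such elements $s$ generate an $\fm$-primary ideal. So the class of $(\gamma^*-1)f$ lies in $H^0_\fm(R/yR)$. By Lemma \ref{depth} and $yR\simeq R/K_b$, there are injections
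\[ H^0_\fm(R/yR)\longrightarrow H^1_\fm(yR)\longrightarrow H^2_\fm(K_b). \]
The module $K_b\simeq R(V')[x]$ has depth at least $3$, again by Lemma \ref{depth}. Hence the last group is zero, and \eqref{div} follows.

\smallskip\noindent
{\it Step 3. We have $\Delta_b\fa\subset\fa$ for every $b\neq0$.}
Let $s\in\fa$ and $f\in R$. Write $(\gamma^*-1)f=yf'$ with $f'\in R$, by Step 2. Write $(\gamma^*-1)(sf)=yh$ with $h\in\cH(E)$, by Proposition \ref{key}. By \eqref{leibniz}, the element
\[ (\Delta_bs)\,\gamma^*f+sf'-h\ \in R[\zeta] \]
is killed by $y$. So it lies in $K_b[\zeta]\subset\cH(E)$. As $sf'$ and $h$ lie in $\cH(E)$, so does $(\Delta_bs)\gamma^*f$. Since $\gamma^*R=R$, we get $\Delta_bs\in\fa$.

\smallskip\noindent
{\it Step 4. We have $1\in\fa$.}
Write $w_i=\sum_ja_{ij}y_j$ with $a_{ij}=x_jy_j^{p^i-1}-x_j^{p^i}$, and let $\delta=\det(a_{ij})_{1\le i,j\le n}$. By Cramer's rule $y_1\delta$ lies in the ideal $(w_1,\dots,w_n)$. Hence $\delta R\subset K_b$ for the vector $b$ with $y_b=y_1$, and so $\delta\in\fa$. On the Lagrangian $y_1=\dots=y_n=0$, the polynomial $\delta$ restricts to $\pm\det(x_j^{p^i})\ne0$. Moreover
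\[ \deg\delta=p+p^2+\dots+p^n<2p^n\le p^{n+1}-p^n . \]

Let $s\in\fa$ be homogeneous of least degree among those with nonzero image in $\Pi$. Suppose that $\deg s>0$. By Step 3, every $\Delta_bs$ has image zero in $\Pi$. So the image of $s$ is fixed by every $\gamma_b$, hence by $\Sp(V)$. It follows that each $s|_L$ is a nonzero invariant of $\GL(L)$. Taking $b\in L$, we see that all derivatives of $s|_L$ vanish. Thus $s|_L$ is the $p$-th power of a $\GL(L)$-invariant of positive degree. By Dickson's theorem such an invariant has degree at least $p^n-p^{n-1}$. Therefore $\deg s\ge p^{n+1}-p^n>\deg\delta$, a contradiction. So $s$ is a nonzero constant.
\end{proof}

\begin{cor}\label{new}
Let $n\ge2$, and let $d_0$ be the least degree in which $R\ne T$. Then $0<d_0<p^n-p^{n-1}$, and $\Sp(V)$ acts trivially on $R_{d_0}/T_{d_0}$. Chern classes and iterated transfers of their products do not generate $H^*(BE;\bZ)$ modulo nilpotence.
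\end{cor}

\begin{proof}
Choose a wall $U$ and vectors $b\in U^\perp\setminus U$ and $b'\notin U^\perp$. The element $\eta_b^{p-1}-\eta_{b'}^{p-1}$ of $R$ vanishes on $p$ of the Lagrangians through $U$. On the last one, $L$, it is not divisible by $\lam_{L,U}^p$. Hence it is not in $T$, and $d_0\le p^n-p^{n-1}$.

We have $d_0>0$ since $\cH(E)_0=k$. By \eqref{div} and $R_{d_0-1}=T_{d_0-1}$, every transvection acts trivially on $R_{d_0}/T_{d_0}$. Since $\Sp(V)$ permutes the $\eta_b^{p-1}$ transitively, we conclude that $d_0\ne p^n-p^{n-1}$.

In degrees below $p^n-p^{n-1}$, transfers from proper subgroups vanish in $\cH(E)$ by Lemma \ref{tr}. The Chern classes of the faithful irreducible representations also vanish in these positive degrees, and those of the linear characters lie in $T$. So an element of $R_{d_0}\setminus T_{d_0}$ is an integral class which these constructions do not give.
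\end{proof}

\begin{rem}\label{three}
Let $p=3$ and $n\ge2$. Then $H^*(E)\ne R[\zeta]$. Indeed, by \cite[section 9]{GM}, a Massey product in $H^2(BE_1;k)$ has image in $\Pi(V_1)\setminus R(V_1)$. Suppose inductively that $\alpha\in H^*(BE';k)$ has image in $\Pi(V')\setminus R(V')$. Let $\xi\in H^1(B\la b\ra;k)$ have Bockstein $\beta\xi=x$. Then $\Tr(\zeta'^{\,2}\beta(\alpha\xi))$ lifts to an integral class. By Lemma \ref{tr} its image is $-\eta_b^2x\alpha$, which is not in $R$.
\end{rem}

\section{Simple modules}\label{mod}

We write $\St$ for the Steinberg module of a general linear group over $k$; for $\GL_1(k)$ it is trivial. For a finite subgroup $\cU$, let $\widehat\cU$ be the sum of its elements.

\begin{lem}\label{steinberg}
Let $Q$ be a $k$-vector space of dimension $m\geq1$, and $\ell\subset Q$ a line. Let $\cU\le\GL(Q)$ be the group acting trivially on $\ell$ and on $Q/\ell$. A simple $k\GL(Q)$-module $W$ satisfies $W\widehat\cU\ne0$ if and only if $W=\St\ot\det^q$ for some $q$. In that case
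\[ W\widehat\cU={\det}^q\ot(\St\ot{\det}^q) \]
as a module for the Levi subgroup $\GL(\ell)\times\GL(Q/\ell)$.
\end{lem}

\begin{proof}
We may assume $m\ge2$ and work with left modules. Let $W=L(\nu_1,\dots,\nu_m)$ be given by its highest weight, with $0\le\nu_i-\nu_{i+1}\le p-1$. By Smith's theorem \cite{Sm}, applied to $W$ and to its dual, the invariants and coinvariants of $\cU$ are the simple modules
\[
W^{\cU}=L(\nu_1)\ot L(\nu_2,\dots,\nu_m),\qquad W_{\cU}=L(\nu_m)\ot L(\nu_1,\dots,\nu_{m-1})
\]
of the Levi subgroup. The element $\widehat\cU$ induces a homomorphism $W_\cU\to W^\cU$. If it is nonzero, then it is an isomorphism. So all the differences $\nu_i-\nu_{i+1}$ are equal and divisible by $p-1$. If they are $0$, then $\dim W=1$ and $\widehat\cU$ acts as zero. If they are $p-1$, then $W=\St\ot\det^q$. This module is free over $\cU$, so the image of $\widehat\cU$ is $W^\cU$, which is as stated.
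\end{proof}

Let $G_L\le G$ be the stabilizer of a Lagrangian $L$. Let $\St_L$ and $\det_L$ be the modules of $\GL(L)$, inflated to $G_L$. We put
\[
I_q=\Ind_{G_L}^G\bigl(\St_L\ot(\mu\,{\det}_L)^q\bigr),\qquad
\dim I_q=p^{n(n-1)/2}\prod_{i=1}^n(p^i+1).
\]
Let $Q$ be elementary abelian of rank at most $n$, and let $W$ be a simple $k\GL(Q)$-module. On the set of injective linear maps $j:Q\to V$ with isotropic image, consider the functions
\[ j\longmapsto w\cdot(\vphi j)\qquad(w\in W,\ \vphi\in\Hom(V,Q)). \]
They span a nonzero $kG$-module, which we denote by $W\la V\ra$.

\begin{thm}\label{simple}
The simple $A_p(E,E)$-modules, and their restrictions to $G$, are as follows. In {\rm(2)--(4)} the group $Q$ is elementary abelian.

{\rm(1)} $S(E,E,M)=M$, for each simple $kG$-module $M$.

{\rm(2)} $S(E,Q,\St\ot\det^q)=I_q$, for $Q$ of rank $n+1$ and $0\le q\le p-2$.

{\rm(3)} $S(E,Q,\St)=I_0$, for $Q$ of rank $n$.

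{\rm(4)} $S(E,Q,W)=W\la V\ra$, for $Q$ of rank $0\le r\le n$ and every simple $k\GL(Q)$-module $W$, except for the pair in {\rm(3)}.
\end{thm}

\begin{proof}
We apply Lemma \ref{functions}. Suppose that $F=F_{H,\vphi,w}$ satisfies $F(i)\ne0$, and put $Q'=i(Q)$. The $p$-group $C_E(Q')$ permutes the cosets in the sum without changing the terms, so only its fixed cosets contribute. Hence $Z\le H$, the subgroup $H$ is normal, and $H\ge Q'C_E(Q')$. After conjugating $i$, we may assume that $\vphi i$ is bijective. Then $H=N\rtimes Q'$, where $N$ is the kernel of $\vphi$. Bars will denote images in $V$.

Assume first that $Z\le Q'$. Then $[H,N]\le N\cap Z=1$. Since $\bar H\supset(\bar Q')^\perp$, we get $\bar N\subset\bar H^\perp\subset\bar Q'$. So $N=1$ and $H=Q'\ge C_E(Q')$. If $Q'$ is abelian, it is therefore some $A_L$. If $Q'$ is not abelian, then $E$ acts trivially on $Q'/[Q',Q']$. The automorphisms with this property form a normal $p$-subgroup of $\mathrm{Aut}(Q')$, which acts trivially on every simple module. So $F(i)=|E:Q'|\,w\cdot\vphi i$, and $Q'=E$. This gives (1).

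Assume next that $Z\cap Q'=1$. Then $Q$ is elementary abelian and $\bar Q'$ is isotropic. If $\vphi(Z)=1$, then $F(i)=|E:H|\,w\cdot\vphi i$, so $H=E$. If $\vphi(Z)\ne1$, then $[H,H]\le N\cap Z=1$. As $H\ge C_E(Q')$, it follows that $\bar Q'$ is a Lagrangian $L$ and that $H=A_L$.

It remains to compute the span of the functions when $Q$ is elementary abelian of rank $r\le n+1$.

Let $r=n+1$. Only $H=A_L$ with $\vphi$ bijective contributes. The function $F$ is supported on the $i$ with image $A_L$, where $F(i)=w\widehat\cU\cdot\vphi i$. Here $\cU$ is the group of Lemma \ref{steinberg} for the line $\vphi(Z)$. So $S(E,Q,W)$ is induced from the $G_L$-module $W\widehat\cU$, on which $G_L$ acts through $\GL(Z)\times\GL(L)$. Lemma \ref{steinberg} gives (2).

Let $r\le n$. The functions with $H=E$ depend only on $j=\bar\imath$, and they span $W\la V\ra$. Further functions occur only if $r=n$, $H=A_L$, $\vphi$ is surjective and $\ell=\vphi(Z)\ne1$. Such a function is supported on the $i$ with $\bar\imath(Q)=L$, where
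\[ F(i)=\sum_{\nu\in\Hom(Q,\ell)}w\cdot(\vphi i+\nu). \]
This too depends only on $\bar\imath$. The bijective maps among the $\vphi i+\nu$ form a coset $\cK g$, where $\cK=\cU\rtimes\GL(\ell)$ is the group acting trivially on $Q/\ell$. Thus $F(i)=w\widehat\cK g$. By Lemma \ref{steinberg}, $W\widehat\cK\ne0$ if and only if $W=\St$. This proves (4).

Finally let $r=n$ and $W=\St$. All our functions lie in the space of $\GL(Q)$-equivariant functions of $j$, which is $I_0$. Their span is $G$-stable and contains a nonzero function supported on a single $L$. Since $\St_L$ is simple, the span is all of $I_0$. This proves (3).
\end{proof}

The field $k$ is a splitting field for $\GL_r(k)$ and for $G$. The construction in Lemma \ref{functions} commutes with extension of scalars, so all the modules in Theorem \ref{simple} are absolutely simple.

\section{Cohomology of stable summands}\label{summands}

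Let $\cN$ be the set of pairs $(Q,W)$ in Theorem \ref{simple}(2)--(4). For such a pair, regard $W$ as a simple module for the monoid algebra of $\End(Q)$, with singular maps acting as zero. Let $e_W$ be a corresponding primitive idempotent, and put
\[ P_{Q,W}(t)=\sum_d[\,k[Q]_d:W\,]\,t^d, \]
the multiplicities being taken over $\End(Q)$. The summands $X_{Q,W}$ of $BQ$ are those studied by Harris and Kuhn \cite{HK}. For a $kG$-module $N$, let $[N:M]$ denote the composition multiplicity over $kG$.

\begin{thm}\label{main}
Let $p$ be odd and $n\ge1$.

{\rm(1)} The complete stable splitting is
\[
BE\ \simeq\ \bigvee_M(\dim M)\,X_{E,M}\ \vee\bigvee_{(Q,W)\in\cN,\ Q\ne1}(\dim S(E,Q,W))\,X_{Q,W},
\]
where $M$ runs over the simple $kG$-modules, and $S(E,Q,W)$ is the module $I_q$, $I_0$ or $W\la V\ra$ of Theorem \ref{simple}.

{\rm(2)} For $(Q,W)\in\cN$ we have $\cH(X_{Q,W})\simeq k[Q]e_W$, with Poincar\'e series $P_{Q,W}(t)$.

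{\rm(3)} Let $f_M\in kG$ be a primitive idempotent with $Mf_M\ne0$. Then
\[
R[\zeta]f_M\ \simeq\ \cH(X_{E,M})\ \op\bigoplus_{(Q,W)\in\cN}(k[Q]e_W)^{\op[S(E,Q,W):M]}
\]
as graded vector spaces. Hence $\cH(X_{E,M})$ has Poincar\'e series
\[
\sum_{q=0}^{p-2}\frac{t^{qp^n}}{1-t^{(p-1)p^n}}\sum_{d\ge0}[R_d\ot\mu^q:M]\,t^d\ -\sum_{(Q,W)\in\cN}[S(E,Q,W):M]\,P_{Q,W}(t).
\]
If $p\ge5$ or $n=1$, the same statements hold with $H^*$ in place of $\cH$.
\end{thm}

\begin{proof}
Part (1) follows from Theorem \ref{simple} and section \ref{biset}.

For (2), we may compute $\cH(X_{Q,W})$ with $P=Q$. Transfers act on $\cH(Q)=k[Q]$ as zero, so $A_p(Q,Q)$ acts through the monoid algebra of $\End(Q)$. Hence $\cH(X_{Q,W})$ and $k[Q]e_W$ both have dimension $[k[Q]_d:W]$ in degree $d$.

For (3), write $f_M$ as a sum of orthogonal primitive idempotents of $A_p(E,E)$. The number of them which belong to a simple module $S$ is $\dim Sf_M=[S:M]$. Among the modules in Theorem \ref{simple}(1), only $M$ contributes, and it does so once. Applying this decomposition to $\cH(E)=R[\zeta]$ gives the isomorphism. The series follows because $\zeta$ has degree $p^n$ and spans the character $\mu$ of order $p-1$.

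The last sentence follows from Theorem \ref{ring} and \eqref{one}.
\end{proof}

For $n=2$, the multiplicities $[R_d\ot\mu^q:M]$ are read off from Proposition \ref{two}.

\begin{rem}
Let $n=1$ and $M=k$, and put $\tau=t^{p-1}$. The trivial module occurs once in $S(E,1,k)$, once in each of the two modules $I_0$, and in no other module indexed by $\cN$. With the series found in \cite[Corollaries 4.5 and 10.9]{HY}, the formula in (3) becomes
\[
\frac1{(1-\tau)(1-\tau^p)}-1-\frac{\tau}{1-\tau}-\frac{\tau^{p+2}}{(1-\tau)(1-\tau^{p+1})}
=\frac1{(1-\tau^p)(1-\tau^{p+1})}-1 .
\]
This is the series of the positive part of the Dickson algebra, in agreement with \cite[Corollary 10.7]{HY}.
\end{rem}

The Dickson algebra $k[A_L]^{\GL(A_L)}$ has its first generator in degree $p^{n+1}-p^n$. So the following shows that the description of the principal dominant summand by this algebra holds only for $n=1$.

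\begin{cor}\label{dickson}
If $n\ge2$, then $\cH(X_{E,k})$ is nonzero in some degree $d$ with $0<d<p^{n+1}-p^n$. For $n=2$ one can take $d=(p-1)^2$.
\end{cor}

\begin{proof}
Put $N=T+\sum_bK_b[\zeta]$, and let $[H,\vphi]\in J(E)$. If $H<E$, then this element maps $\cH(E)$ into some $K_b[\zeta]$, by Lemma \ref{tr}(1). If $H=E$, then $\vphi$ kills $Z$, and the image lies in $T$. Thus $\cH(E)J(E)\subset N$. Since $N$ is $G$-stable, it is an $A_p(E,E)$-submodule, and every composition factor of $\cH(E)/N$ has the form $S(E,E,M)$.

By Corollary \ref{new}, $R_{d_0}/T_{d_0}$ has a composition factor $\mu^{-q}$ with $0\le q\le p-2$. The $K_b$ vanish in degree $d_0$, so $\zeta^qR_{d_0}\cap N\subset\zeta^qT_{d_0}$. Hence $\cH(E)/N$ has the composition factor $S(E,E,k)$ in degree
\[ d=d_0+qp^n<(p-1)p^n. \]
For $n=2$ we have $d_0=(p-1)^2$ and $q=0$, by Proposition \ref{two}.
\end{proof}

\end{document}
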